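\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Pythagoras Numbers over the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

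\begin{document}

\begin{abstract}
A sum of squares of real forms with $m$ coefficients is a sum of at most $\sqrt{2m}$ squares. We show that over $\bbQ$ the correct bound is $\sqrt{8m/3}+O(1)$: it holds for all forms, and it is the asymptotic value of the rational Pythagoras number in a wide range of degrees and numbers of variables. More generally, we determine the rational analogue of the Barvinok--Pataki rank bound for semidefinite programs up to an additive constant. The main tool is the algebra of operators that have a common adjoint for a space of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

A sum of squares representation certifies that a polynomial is nonnegative, and a representation with rational coefficients can be checked in exact arithmetic. The \emph{Pythagoras number} $\py(n,2d)$ is the least $r$ such that every sum of squares of real forms of degree $d$ in $n$ variables is a sum of $r$ such squares. We study the number $\py_\bbQ(n,2d)$ obtained by replacing real forms with rational forms. Both numbers are governed by the ranks of positive semidefinite Gram matrices \cite{CLR,CPSV}. The Gram matrices of a form are the symmetric solutions of
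\[ m=\binom{n+2d-1}{2d} \]
linear equations, one for each coefficient.

Choi, Lam and Reznick \cite{CLR} proved that $\py(n,2d)\le\sqrt{2m}$. The same rank bound holds for every feasible semidefinite program with $m$ equations, where it is known as the Barvinok--Pataki bound \cite{Bar,Pat}. Scheiderer \cite{Sch17} showed that it has the right order $d^{(n-1)/2}$ for fixed $n\ge3$, assuming a conjecture of Iarrobino and Kanev when $n\ge4$. For ternary forms, Blekherman, Dunbar and Sinn \cite{BDS} proved $\py(3,2d)=d+1$ for $d=4,5,6$, and the preprint \cite{Zhu} extends this to all $d\geq 2$.

The proof of the bound $\sqrt{2m}$ moves a matrix along a line until it becomes singular. This extracts a root of a determinant, so it gives nothing over $\bbQ$. Rationality is known to affect both the existence of sum of squares representations \cite{Sch16} and the size of semidefinite factorizations \cite{FGR}. We know of two earlier upper bounds for $\py_\bbQ(n,2d)$. Mordell's theorem \cite{Mor} gives $\binom{n+d-1}{d}+3$. Leep's method (see \cite[Section 1]{Sch17}), together with Pourchet's five squares theorem \cite{Pou}, gives $5\binom{n+d-2}{d}$, which has order $d^{n-2}$ for fixed $n$. We prove that the square root bound survives over $\bbQ$, but with a different constant.

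\begin{theorem}\label{thm:forms}
There is an absolute constant $C$ such that $\py_\bbQ(n,2d)\le\sqrt{8m/3}+C$ for all $n$ and $d$. If $d\to\infty$ and $d^3\le n\le 2^d$, then
\[ \py_\bbQ(n,2d)=(1+o(1))\sqrt{8m/3}. \]
\end{theorem}

In this range the rational Pythagoras number therefore exceeds the real one by a factor of at least $2/\sqrt3-o(1)$. For fixed $n$ we obtain $\py_\bbQ(n,2d)=O(d^{(n-1)/2})$, the order of Scheiderer's conditional lower bound. We do not determine the leading constant for fixed $n$, and we do not compute $C$.

The upper bound is a statement about all semidefinite programs. For a subfield $K\subseteq\bbR$ and any $m$, let $r_K(m)$ be the least $r$ with the following property: if $m$ linear equations over $K$, in a symmetric matrix of any size, have a positive semidefinite solution over $K$, then they have such a solution of rank at most $r$. The Barvinok--Pataki bound says that $r_\bbR(m)=\sqrt{2m}+O(1)$.

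\begin{theorem}\label{thm:sdp}
We have $r_\bbQ(m)=\sqrt{8m/3}+O(1)$. For every subfield $K\subseteq\bbR$ we have $r_K(m)\le 2\sqrt m+O(1)$, with an absolute implied constant, and $r_K(m)=2\sqrt m+O(1)$ for $K=\bbQ(\sqrt2)$.
\end{theorem}

\subsection{Outline of the paper}
A rational solution of minimal rank $s$ determines a spectrahedron of $s\times s$ matrices with no rational point on its boundary. The main task is to show that such a spectrahedron has dimension at most $s^2/8+O(s)$. In Section \ref{sec:slices}, we give examples attaining this bound and select an extremal sequence of hypothetical counterexamples.

To find a rational boundary point, we would like to replace the kernel vector of a real boundary point by a nearby rational vector and then solve linear equations. As in \cite{BDS}, we study first and second order conditions at a generic boundary point. They show that every obstruction to moving the kernel comes from an operator that has the same adjoint for nearly all directions of the spectrahedron. In Section \ref{sec:algebras}, we show that these operators form an algebra of dimension at most $8$, defined over the ground field. In Section \ref{sec:kernel}, we find a boundary point whose kernel can move freely in a rational subspace, subject only to a bounded number of quadratic equations of large rank.

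Section \ref{sec:lower} is independent of this argument. There we construct forms whose Gram matrices split into two blocks that are conjugate over $\bbQ(\sqrt2)$, one of which is forced to be definite. In Section \ref{sec:proofs}, we solve the quadratic equations with Birch's theorem and complete the proofs.

\subsection{Notation and Conventions}
Throughout, $K$ is a subfield of $\bbR$ and $V$ is a $K$-vector space of dimension $s$. Subscripts $\bbR$ and $\bbC$ denote extension of scalars. A complex subspace stable under $\Aut(\bbC/K)$ is defined over $K$. For a bilinear form $A$ we write $Av=A(v,\cdot)$, and we say that $A$ \emph{kills} $v$ if $Av=0$.

We will work with sequences of objects for which $s\to\infty$, and we suppress the index. The word ``bounded'' and the symbols $O$ and $o$ refer to the sequence, and assertions are made for all sufficiently late terms. A bound on ranks or dimensions that holds for every sequence of choices holds uniformly, since we may make the worst choice in each term.

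\section{Pythagoras Numbers to Anisotropic Slices}\label{sec:slices}

In this section, we state the geometric result behind the upper bounds and begin its proof. A \emph{slice} of size $s$ over $K$ is a pair $(G,B)$, where $G$ is a positive definite symmetric bilinear form on $V$ and $B$ is a $K$-vector space of symmetric bilinear forms on $V$. It is \emph{anisotropic} if every positive semidefinite element of $G+B$ is definite.

\begin{theorem}\label{thm:slices}
There is an absolute constant $C$ such that every anisotropic slice satisfies $\dim B\le s^2/4+Cs$, and every anisotropic slice over $\bbQ$ satisfies $\dim B\le s^2/8+Cs$.
\end{theorem}

Both leading constants are optimal.

\begin{example}\label{ex:Q}
Let $s=2k$ and choose $c\in\bbQ$ with $(1-2/k)\sqrt2<c<\sqrt2$. Consider the matrices
\[ \begin{pmatrix} I_k&Z\\ Z&2I_k\end{pmatrix},\qquad Z=Z^\top,\quad Z_{11}=\dots=Z_{kk}=c. \]
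They form an affine space of dimension $\binom k2$, defined by $3k(k+1)/2$ equations, and $Z=cI_k$ gives a definite matrix. The matrix is positive semidefinite exactly when the eigenvalues of $Z$ lie in $[-\sqrt2,\sqrt2]$, and it is singular exactly when one of them is $\pm\sqrt2$. If a rational $Z$ has one of these two eigenvalues, it has both. Semidefiniteness then gives $kc\le(k-2)\sqrt2$, which is false. So every rational positive semidefinite matrix in the space has rank $2k$.
\end{example}

\begin{example}\label{ex:K}
Let $K=\bbQ(\sqrt2)$ and consider the matrices $\left(\begin{smallmatrix} I_k&Z\\ Z^\top&\sqrt2I_k\end{smallmatrix}\right)$ with $Z$ arbitrary. They form an affine space of dimension $k^2$, defined by $k(k+1)$ equations. A kernel vector $(u,v)\in K^{2k}$ satisfies $u^\top u=-u^\top Zv=\sqrt2\,v^\top v$. The conjugate equation forces $u=v=0$. So all these matrices over $K$ have rank $2k$.
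\end{example}

For a subspace $P\subseteq V_\bbC$, let $B_P$ be the space of forms in $B_\bbC$ that kill $P$, and let $\rho(P)$ be its codimension in $B_\bbC$. Equivalently, $\rho(P)$ is the dimension of the span of the functionals $A\mapsto A(p,u)$ with $p\in P$ and $u\in V_\bbC$. Thus $\rho$ is submodular and $\rho(P)\le s\dim P$. For a vector $v$ we write $\rho(v)=\rho(\bbC v)=\dim B_\bbC v$.

Replacing $B$ by a subspace preserves anisotropy. So does \emph{contraction} of a subspace $W\subseteq V$. Here we identify $V/W$ with the $G$-orthogonal complement of $W$, and restrict $G$ and $B\cap B_W$ to it. Contraction lowers $\dim B$ by $\rho(W)$. The new function $\rho$ is $P\mapsto\rho(P+W)-\rho(W)$, and the inverse of the new definite form is $\pi G^{-1}\pi^\top$, where $\pi\colon V\to V/W$ is the projection.

\begin{lemma}\label{lem:clean}
For every $t>0$ there is a subspace $W\subseteq V$ such that $\rho(W)\le t\dim W$, the common kernel of $B_W$ is $W_\bbC$, and the contraction of $W$ satisfies $\rho(P)\ge t\dim P$ for all complex subspaces $P$.
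\end{lemma}

\begin{proof}
This is the usual Harder--Narasimhan argument. The function $\rho(P)-t\dim P$ is submodular, so its minimizers are closed under sums. The largest minimizer is stable under $\Aut(\bbC/K)$ and hence has the form $W_\bbC$. The three claims follow by comparing it with $0$, with the common kernel of $B_W$, and with $P+W_\bbC$.
\end{proof}

Suppose from now until the end of Section \ref{sec:kernel} that Theorem \ref{thm:slices} is false. Then there is a sequence of anisotropic slices with
\[ (\dim B-\gamma s^2)/s\to\infty, \]
where either $\gamma=1/4$ and $K$ may vary, or $\gamma=1/8$ and $K=\bbQ$. Fix the case, and call such a sequence \emph{excessive}. Its \emph{density} is $\lim\dim B/s^2$, if the limit exists. By a diagonal argument, some excessive sequence has the largest possible density $\beta$. We call such a sequence \emph{extremal}.

\begin{proposition}\label{prop:extremal}
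In every extremal sequence, subspaces $W\subseteq V$ of dimension $w$ satisfy
\begin{equation}\label{eq:dense}
\rho(W)\ge\gamma w(2s-w)-o(s^2).
\end{equation}
There is an extremal sequence with $\rho(P)\ge\frac s8\dim P$ for all $P\subseteq V_\bbC$.
\end{proposition}

\begin{proof}
Contracting $W$ increases $\dim B-\gamma s^2$ by $\gamma w(2s-w)-\rho(W)$ and does not increase $s$. If \eqref{eq:dense} failed by $\epsilon s^2$ infinitely often, we would get an excessive sequence of density at least $\beta+\epsilon$. For the second claim, apply Lemma \ref{lem:clean} with $t=s/8$. Since $\rho(W)\le sw/8\le\gamma w(2s-w)$, the contracted sequence is still extremal.
\end{proof}

\section{Adjoint Algebras}\label{sec:algebras}

In this section, we modify an extremal sequence so that its approximate symmetries become exact and are defined over $K$. Suppose that a slice satisfies $\rho(v)\ge s/9$ for all nonzero $v\in V_\bbC$. Its \emph{adjoint algebra} $\cA$ consists of the endomorphisms $J$ of $V$ for which there is an endomorphism $J^*$ with
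\[ A(Ju,v)=A(u,J^*v)\qquad\text{for all }A\in B\text{ and }u,v\in V. \]
The forms in $B$ have no common kernel, so $J^*$ is unique and $*$ is an involution of $\cA$. The functionals $A(J^*v,\cdot)$ vanish on $\ker J$, so $\rk J\ge\rho(J^*v)$. Therefore
\begin{equation}\label{eq:rank}
\rk J\ge s/9\qquad\text{for all nonzero }J\in\cA_\bbC.
\end{equation}
The \emph{defect} of $J$ is the bilinear form $\Delta(J)(u,v)=G(Ju,v)-G(u,J^*v)$. It is unchanged if $G$ is replaced by any element of $G+B_\bbR$. The elements of defect zero form a $*$-stable subalgebra $\cD\subseteq\cA$.

A pair $(J,J')$ of endomorphisms of $V_\bbC$ is \emph{adjoint for} $A$ if $A(Ju,v)=A(u,J'v)$ identically. Its rank is $\rk J+\rk J'$, and its defect is defined as above. A sequence of pairs is \emph{nearly adjoint} if it is adjoint for all forms in a subspace of $B_\bbC$ of codimension $O(s)$. This property is preserved by linear combinations. It is also preserved by changes of bounded rank, because killing a bounded number of vectors imposes $O(s)$ conditions.

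\begin{proposition}\label{prop:rigid}
There is an extremal sequence with the following properties.
\begin{enumerate}
\item $\rho(P)\ge\frac s9\dim P$ for all $P\subseteq V_\bbC$.
\item $\dim\cA\le8$, and every nearly adjoint pair differs by bounded rank from a pair $(J,J^*)$ with $J\in\cA_\bbC$.
\item The rank of $\Delta(J)$ tends to infinity uniformly for $J\in\cA_\bbC\setminus\cD_\bbC$.
\end{enumerate}
\end{proposition}

We first need a descent lemma. It is a variant of the results of Kazhdan and Polishchuk \cite{KP} on almost invariant operators, which are also proved by passing to graphs.

\begin{lemma}\label{lem:descent}
Let $E/K$ be a finite Galois extension, and let $J$ be a matrix over $E$ with $\rk(\sigma J-J)\le R$ for all $\sigma\in\Gal(E/K)$. Then $\rk(J-J_0)\le2R$ for some matrix $J_0$ over $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $J$, and set $d(U,U')=2\dim(U+U')-\dim U-\dim U'$. Then $d(\Gamma,\sigma\Gamma)\le2R$. The function $U\mapsto\sum_\sigma d(U,\sigma\Gamma)$ is submodular and Galois invariant, so its largest minimizer $U$ is defined over $K$. For this $U$ all terms of the sum are equal, so $d(U,\Gamma)\le2R$. Write $d(U,\Gamma)=a+b$, where $a$ and $b$ are the codimensions of $U\cap\Gamma$ in $U$ and in $\Gamma$. The vectors of $U$ with first component zero form a space of dimension at most $a$. Extend a complement of this space in $U$, chosen over $K$, to the graph of a matrix $J_0$ over $K$. This graph meets $\Gamma$ in codimension at most $a+b$.
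\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Start with the sequence from Proposition \ref{prop:extremal}. Call a sequence $\cL$ of complex spaces of pairs, of fixed dimension $k$, \emph{separated} if it has a nearly adjoint basis and the least rank of a nonzero element tends to infinity.

We claim that $k\le8$. The pairs in $\cL$ are adjoint on a common subspace of $B_\bbC$ of codimension at most $cs$, for a constant $c$. If $(J,J')\in\cL$, a form in this subspace that kills $\im J$ also kills $\im J'$. Hence $\frac18\rk J'\le\rk J+c$, and the first components alone have least rank tending to infinity. Now we use a standard fact about locally linearly dependent operators (see \cite{BS}): if all nonzero elements of a $k$-dimensional space of linear maps have rank at least $k$, then evaluation at some vector $v$ is injective. Indeed, choose $v$ so that evaluation has maximal rank. If $Jv=0$, then perturbing $v$ shows that $\im J$ lies in the image of the evaluation, which is impossible for $J\ne0$. Apply this fact repeatedly, working modulo the vectors already obtained. For any fixed $p$, we get $v_1,\dots,v_p$ whose images under the first components span a space of dimension $kp$. A form in the common subspace that kills the $v_i$ kills this span. Thus $kp/8\le p+c$, and the claim follows.

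Pass to a subsequence with a separated space $\cL$ whose dimension is maximal among all subsequences. Every nearly adjoint pair is then within bounded rank of $\cL$, since otherwise we could enlarge $\cL$ along a subsequence. The same is true for any other separated space of this dimension.

Next we arrange that $\cL$ is defined over $K$. In each term, the bounds on codimension and rank are constructible conditions over $K$ on a basis of $\cL$. We may therefore assume that $\cL$ is defined over a finite Galois extension $E/K$, and we write $\cL_E$ for its $E$-points. For $\ell\in\cL_E$ and $\sigma\in\Gal(E/K)$, the pair $\sigma\ell$ is nearly adjoint. So it is within rank $R$ of an element $\sigma\star\ell$ of $\cL$, where $R$ is a constant. This element is unique, so it lies in $\cL_E$. Since nonzero elements of $\cL$ have rank greater than $3R$, the operation $\star$ is a semilinear action of $\Gal(E/K)$. By Galois descent, $\cL_E$ has a basis fixed by $\star$. By Lemma \ref{lem:descent}, a change of bounded rank turns this basis into one defined over $K$.

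After passing to another subsequence, choose a subspace $\cL_0\subseteq\cL$ on which the defect has bounded rank, again of maximal dimension among all subsequences. The rank of the defect then tends to infinity uniformly on $\cL\setminus\cL_0$. In particular, $\cL_0$ is stable under $\Aut(\bbC/K)$. Let $W_0$ be the sum of the images of the maps
\begin{equation}\label{eq:defect}
G^{-1}J^\top-J'G^{-1}=G^{-1}(J^\top G-GJ')G^{-1}
\end{equation}
for $(J,J')\in\cL_0$. It is defined over $K$ and has bounded dimension.

Replace $B$ by the subspace of forms that kill $W_0$ and for which all pairs in $\cL$ are adjoint. This subspace has codimension $O(s)$. Then contract the subspace $W$ given by Lemma \ref{lem:clean} with $t=s/9$. Since $\frac s8\dim W-O(s)\le\frac s9\dim W$, the dimension of $W$ is bounded. The new sequence is therefore extremal and satisfies (1).

Since $W$ is the common kernel of $B_W$, it contains $W_0$ and is invariant under both components of each pair in $\cL$. So $\cL$ induces exactly adjoint pairs on $V/W$. A nearly adjoint pair on $V/W$ extends by zero to one on $V$, so it is within bounded rank of an induced pair. By \eqref{eq:rank}, every element of the new algebra $\cA_\bbC$ is induced by $\cL$. This proves (2). Finally, contraction multiplies \eqref{eq:defect} by $\pi$ on the left and by $\pi^\top$ on the right. This changes its rank by a bounded amount, and makes it zero on $\cL_0$. This proves (3).
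\end{proof}

We fix a sequence as in Proposition \ref{prop:rigid}. An element $J$ is \emph{skew} if $J^*=-J$.

\begin{lemma}\label{lem:structure}
The algebra $\cD$ is a product of fields. If $\gamma=1/4$, then $\cA$ has no nonzero skew element.
\end{lemma}

\begin{proof}
The algebra $\cD_\bbR$ is closed under adjoints for the definite form $G$. Hence it is semisimple, with self-adjoint central idempotents. Through $G$, the forms in $B_\bbR$ correspond to self-adjoint operators commuting with $\cD_\bbR$. Consider a simple factor $M_a(\bbF)$ of $\cD_\bbR$, where $\bbF$ is a real division algebra of dimension $f$. It acts on a summand $(\bbF^a)^b$ of $V_\bbR$. On this summand, the self-adjoint commuting operators form a space of dimension $b+f\binom b2$. If the factor is not commutative, then $a^2f\ge4$, and this dimension is at most $(abf)^2/8+b$.

Suppose that $\cD$ has a noncommutative simple factor with unit $e$, and let $w=\rk e$. The preceding count gives $\rho(eV)\le w^2/8+s$. If $e=1$, the sequence is not excessive. Otherwise $w$ and $s-w$ are at least $s/9$ by \eqref{eq:rank}, which contradicts \eqref{eq:dense}. So $\cD$ is a product of fields.

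Now let $\gamma=1/4$. If $J=\pm J^*\in\cA$ has rank $w>0$, then $A(Ju,v)$ is a symmetric or alternating form on $V/\ker J$. Hence $\rho(\im J)\le\binom{w+1}2$. By \eqref{eq:dense} and \eqref{eq:rank}, we get $w\ge(2/3-o(1))s>s/2$.

Suppose that $J\ne0$ is skew. Its minimal polynomial $\mu(x)$ is even or odd. If $J$ is singular, then $J_1=(\mu/x)(J)$ is nonzero and satisfies $J_1^*=\pm J_1$ and $JJ_1=0$. This is impossible, since both ranks exceed $s/2$. If $J$ is invertible, then its generalized eigenspaces for $\lambda$ and $\lambda'$ are orthogonal for $B$ unless $\lambda+\lambda'=0$. Choosing one eigenvalue from each pair $\pm\lambda$ splits $V_\bbC$ into two subspaces on which all forms in $B$ vanish. Then $\dim B\le s^2/4$, a contradiction.
\end{proof}

\section{Moving the Kernel}\label{sec:kernel}

In this section, we find a real boundary point of the slice and determine all constraints on its kernel. Write $\cD_\bbR=\prod_{i\in I}\bbF_i$, where each $\bbF_i$ is $\bbR$ or $\bbC$ and $*$ is complex conjugation. Let $e_i$ be the unit of $\bbF_i$ and let $V_i=e_iV_\bbR$. Every $H\in G+B_\bbR$ is block diagonal for $V_\bbR=\bigoplus V_i$, and $\ker H$ is a $\cD_\bbR$-module.

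Each field factor $F$ of $\cD$ determines a subset of $I$, which we call a \emph{family}. The algebra $F\otimes_K\bbR$ is $\bbR^j$ if $*$ is trivial on $F$. Otherwise $F$ contains an invertible skew element, and $F\otimes_K\bbR$ is $\bbC^j$. In both cases, the spaces $V_i$ in one family have equal dimension.

For $S\subseteq I$, set $e=\sum_{i\in S}e_i$, and let $\cA_S^-$ be the space of skew elements of $e\cA_\bbR e$. If $J\in\cA_S^-$, then $A(v,Jv)=0$ for all $A\in B$ and all $v$. The following lemma says that there are no other relations when $v$ moves in a large family.

\begin{lemma}\label{lem:relations}
Let $Y\subseteq eV_\bbR$ be a submanifold of bounded codimension on which $\rho$ is constant. If $v\in Y$ and $w\in eV_\bbR$ satisfy $A(v,w)=0$ for all $A\in B$, then $w\in\cA_S^-v$.
\end{lemma}

\begin{proof}
Let $T=T_vY$, and parametrize $Y$ near $v$ by $v(\tau)$, $\tau\in T$, with derivative the identity at $0$. Since $\rho$ is constant, $w$ extends to a smooth function $w(\tau)\in eV_\bbR$ with $A(v(\tau),w(\tau))=0$ for all $A\in B_\bbR$. Let $J\colon T\to eV_\bbR$ be its derivative at $0$. Differentiating twice in a direction $t\in T$ gives
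\begin{equation}\label{eq:derivatives}
A(t,w)+A(v,Jt)=0,\qquad A(v'',w)+2A(t,Jt)+A(v,w'')=0.
\end{equation}
Choose a complement $T'$ of $T$ in $eV_\bbR$, and extend $J$ by zero on $T'$ and on $(1-e)V_\bbR$. If $A$ kills $v$, $w$ and $T'$, the second equation gives $A(u,Ju)=0$ for all $u$. Thus $(J,-J)$ is nearly adjoint, and it is within bounded rank of $(J_0,J_0^*)$ for some $J_0\in\cA_\bbC$. The elements $J_0-\overline{J_0}$, $J_0+J_0^*$ and $J_0-eJ_0e$ have bounded rank, so they vanish by \eqref{eq:rank}. Hence $J_0\in\cA_S^-$.

By the first equation in \eqref{eq:derivatives}, we have $A(w-J_0v,t)=0$ for all $A\in B$ and $t\in T\cap\ker(J-J_0)$. The same holds for $t\in(1-e)V_\bbR$. So $\rho(w-J_0v)$ is bounded, and $w=J_0v$ by Proposition \ref{prop:rigid}(1).
\end{proof}

An \emph{$S$-stratum} is a nonempty semialgebraic subset of $G+B_\bbR$, of codimension at most $|S|$, whose elements are positive semidefinite and are singular on $V_i$ exactly when $i\in S$. Note that $|S|\le8$.

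\begin{proposition}\label{prop:generic}
Suppose that $S\neq\emptyset$ and that an $S$-stratum exists. Then there are a positive semidefinite $H\in G+B_\bbR$ and a vector $v\in eV_\bbR$ with the following properties.
\begin{enumerate}
\item If $w\in eV_\bbR$ and $A(v,w)=0$ for all $A\in B$, then $w\in\cA_S^-v$.
\item $\Delta(J)v\ne0$ for all $J\in\cA_S^-\setminus\cD_\bbR$.
\item $\ker H=\cD_\bbR v$, and the functionals $A\mapsto A(e_iv,e_iv)$, $i\in S$, are linearly independent on $B_\bbR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the ranks on the spaces $V_i$ that occur on a piece of the stratum of top dimension. In the set of \emph{all} positive semidefinite elements of $G+B_\bbR$ with these ranks, choose a relatively open subset $M$ that is a manifold of codimension at most $|S|$.

Let $H\in M$ and $N=\ker H$. We first show that $\rho(N)=O(s)$. Given $A\in T_HM$, choose a curve $H+\epsilon A+\epsilon^2A'+O(\epsilon^3)$ in $M$. Its Schur complement on $N$ vanishes. The terms of first and second order give
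\[ A|_N=0,\qquad A'(u,u)=\|Au\|^2\quad\text{for }u\in N, \]
where the norm on $(V_\bbR/N)^*$ is dual to $H$. By the first equation, the space $B_\bbR|_N$ of restrictions has dimension at most $|S|$. Choose at most $|S|$ vectors $u_a\in N$ such that its elements are determined by their values at the pairs $(u_a,u_a)$. If $A\in T_HM$ kills the $u_a$, then $A'|_N=0$, so $A$ kills $N$. Hence $\rho(N)\le|S|(s+1)$.

Consider the manifold of pairs $(H,v)$ with $H\in M$, $v\in\ker H$ and $e_iv\ne0$ for $i\in S$. On a nonempty open subset, the projection to $v$ is a submersion onto a submanifold $Y\subseteq eV_\bbR$. We claim that $Y$ has bounded codimension. Fix $(H,v)$ in this open subset, and set
\[ T=T_vY,\qquad W=\{w\in V_\bbR \mid A(v,w)=0\text{ for all }A\in B\}. \]
For small real $A\in B_N$, the pair $(H+A,v)$ is in the same open subset. So for each $t\in T$ there is $A_1\in B_\bbR$ with $A_1v+(H+A)t=0$. It follows that $T$ and $W$ are orthogonal for $H$ and for every form in $B_N$. Conversely, each $A_1\in T_HM$ satisfies $A_1v=-Ht$ for some $t\in T$. So for $w$ in the $H$-orthogonal space $T^\perp$, the functional $A\mapsto A(v,w)$ vanishes on $T_HM$. Hence $W$ has codimension at most $|S|$ in $T^\perp$.

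Since $H$ is semidefinite, $V_\bbR=T+T^\perp$. Let $E$ be a projection onto $T$ with kernel contained in $T^\perp$. It is self-adjoint for $H$, and for every form in $B_N$ that kills a fixed complement of $W$ in $T^\perp$. Thus $(E,E)$ is nearly adjoint. As before, it is within bounded rank of $(E_0,E_0^*)$ for some $E_0\in\cA_\bbR$. Computing $\Delta(E_0)$ with $H$ shows that it has bounded rank, so $E_0\in\cD_\bbR$ by Proposition \ref{prop:rigid}(3). Now
\[ A((1-E_0)v,u)=A(v,(1-E_0^*)u)\qquad\text{for }A\in B, \]
and $(1-E_0^*)u\in W$ for all $u$ in a subspace of bounded codimension. So $\rho((1-E_0)v)$ is bounded, and $(1-E_0)v=0$. Each $\bbF_i$ is a field and $e_iv\neq0$ for $i\in S$, so $E_0e=e$. Therefore $\dim Y=\rk E\ge\rk e-O(1)$, as claimed.

By parts (2) and (3) of Proposition \ref{prop:rigid}, the vectors of $eV_\bbR$ that violate (2) form a semialgebraic set whose codimension tends to infinity. We may thus choose $(H,v)$ so that (2) holds and $\rho$ is constant on $Y$ near $v$. Lemma \ref{lem:relations} gives (1).

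For (3), consider the map $N\to(B_\bbR|_N)^*$ that sends $w$ to $A\mapsto A(v,w)$. By (1), an element of its kernel has the form $Jv$ with $J\in\cA_S^-$. Then $\Delta(J)v=H(Jv,\cdot)+H(v,J\,\cdot)=0$, so $J$ is a skew element of $\cD_\bbR$ by (2). The $|S|$ vectors $e_iv$ are therefore independent modulo the kernel. Since the target has dimension at most $|S|$, they span $N$ modulo the kernel. As $A(v,e_iv)=A(e_iv,e_iv)$, this proves (3).
\end{proof}

A form defined over $K$ is singular on all the spaces in a family or on none of them. The constant $1/8$ is the cost of making a whole family singular.

\begin{proposition}\label{prop:family}
There is a family $S$ for which an $S$-stratum exists.
\end{proposition}

\begin{proof}
The definite forms are an $\emptyset$-stratum. Suppose that $M$ is an $S$-stratum and that $S$ contains no family. If a family consists of $j$ spaces of total dimension $w$, then $S$ uses at most $j-1$ of them, each of dimension $w/j$. Since $(j-1)/(2j^2)\le1/8$, we get
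\[ \sum_{i\in S}\binom{\dim V_i+1}{2}\le\frac{s^2}8+s<\dim B. \]
So some nonzero $A\in B_\bbR$ kills $V_i$ for all $i\in S$. Changing its sign if necessary, assume that $A$ is not positive semidefinite. Send $H\in M$ to the last positive semidefinite point of the ray $H+tA$, $t\ge0$. That point is singular on at least one more space $V_i$. The fibers of this map lie in lines, so its image has codimension at most $|S|+1$. The image therefore contains an $S'$-stratum for some $S'\supsetneq S$.

Repeating this, we reach a set $S$ that contains a family $S_0$. Take $(H,v)$ from Proposition \ref{prop:generic}. For $i\in S$, let $\lambda_i$ be the least eigenvalue of a form on $V_i$, relative to $G$. By part (3), it is a simple eigenvalue over $\bbF_i$ at $H$. So $\lambda_i$ is smooth near $H$, with differential proportional to $A(e_iv,e_iv)$, and these differentials are independent. Near $H$, the conditions $\lambda_i=0$ for $i\in S_0$ and $\lambda_i>0$ for $i\in S\setminus S_0$ define an $S_0$-stratum.
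\end{proof}

\section{Forms of Large Rational Length}\label{sec:lower}

In this section, we construct the forms needed for the lower bound in Theorem \ref{thm:forms}. They are built from $k$ forms $u_S$ over $\bbQ(\sqrt2)$ and their conjugates $\bar u_S$. Two thirds of the monomials of degree $2d$ are reserved for the $k^2$ products $u_S\bar u_{S'}$. The products $u_Su_{S'}$ and their conjugates share the remaining third. Fix a small $\delta>0$, and let $d\to\infty$ with $d^3\le n\le2^d$.

Let $\xi,\eta$ be independent standard Gaussian variables. For $\lambda>0$, set $\Theta=\lambda\left((\frac18,\frac38)+\bbZ\right)$. The sets
\[ \Theta-\Theta=\lambda\left((-\tfrac14,\tfrac14)+\bbZ\right),\qquad \Theta+\Theta=-(\Theta+\Theta)=\lambda\left((\tfrac14,\tfrac34)+\bbZ\right) \]
are disjoint and cover almost all of $\bbR$. The probability that $\xi+\eta\in\Theta-\Theta$ is continuous in $\lambda$, with limits $1/2$ and $1$. Fix $\lambda$ so that it equals $2/3$. There are continuous functions $\phi_1,\phi_2\ge0$ with compact supports in $\Theta\times(-\Theta)$ and $\Theta\times\Theta$ respectively, with $\phi_2$ symmetric, such that
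\begin{equation}\label{eq:phi}
\bbE\,\phi_1(\xi,\eta)\ge\tfrac23-\delta,\qquad \bbE\,\phi_2(\xi,\eta)\ge\tfrac13-\delta,\qquad \bbE[\phi_i(\xi,\eta)\mid\xi+\eta=z]\le1\text{ for all }z.
\end{equation}
Indeed, take a compact $Z\subseteq\Theta-\Theta$ of probability at least $2/3-\delta$. Choose a continuous $g\ge0$ with compact support in $\Theta\times(-\Theta)$ whose conditional mean $\tilde g(z)$ is positive on $Z$, and set $\phi_1=g/\max(\tilde g(\xi+\eta),\min_Z\tilde g)$. The function $\phi_2$ is obtained in the same way.

Choose $\lfloor n/4\rfloor$ disjoint pairs $y_c,z_c$ of variables, and replace each pair by $x_c^\pm=y_c\pm\sqrt2z_c$. Monomials refer to the new variables. Conjugation of $\bbQ(\sqrt2)$, denoted by a bar, exchanges $x_c^+$ and $x_c^-$. Give $x_c^\pm$ the weight $\pm\sqrt{2/d}$ and give the unpaired variables weight $0$. The weight $\theta(\alpha)$ of a monomial satisfies $\theta(\bar\alpha)=-\theta(\alpha)$.

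A \emph{group} is a pair $\{x_c^+,x_c^-\}$ or an unpaired variable, and the \emph{multidegree} of a monomial lists its degrees in the groups. A \emph{block} is a set $S$ of $d$ groups, of which $p(S)$ are pairs, with $|p(S)-d/2|\le d^{2/3}$. Its $2^{p(S)}$ \emph{monomials} use one variable from each of its groups. Since $n\ge d^3$, the blocks have $(1+o(1))n^d/d!$ monomials in total, and $m=(1+o(1))n^{2d}/(2d)!$.

\begin{lemma}\label{lem:design}
For large $d$, there are $k\geq\sqrt{(2/3-7\delta)m}$ blocks $S$, each with a nonempty set $\Lambda_S$ of its monomials with weights in $\Theta$, such that the following hold.
\begin{enumerate}
\item For each $S$, the monomials $\alpha\beta$ and $\bar\alpha\bar\beta$ are all distinct as $\alpha,\beta$ runs over the unordered pairs from $\Lambda_S$, with $\alpha=\beta$ allowed.
\item The product sets $\Lambda_S\overline{\Lambda}_{S'}$, for ordered pairs $S\ne S'$, have a system of distinct representatives.
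\item The product sets $\Lambda_S\Lambda_{S'}$, for unordered pairs $S\ne S'$, have a system of distinct representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $q>0$ by $q^2\binom{2d}d=2/3-6\delta$, and set $\ell=d^3$. Select each block $S$ independently with probability $q2^{p(S)}$, which is less than $1$. From each selected block, sample $\ell$ monomials uniformly and independently. Let $\Lambda_S$ consist of the samples with weights in $\Theta$.

We retain a selected block if its samples are distinct, (1) holds, and the empirical distribution of the $\ell$ weights lies in a small fixed weak neighborhood of the standard Gaussian. Choose this neighborhood so that averaging $\phi_1$ and $\phi_2$ over the product of any two of its members gives at least $2/3-2\delta$ and $1/3-2\delta$. A forbidden coincidence is a nontrivial linear equation among the sign vectors of at most four samples, so it has probability at most $2^{-p(S)}$. By this bound, the central limit theorem and the law of large numbers, a selected block is retained with probability $1-o(1)$. With probability $1-o(1)$, the number of retained blocks is therefore $k=(1+o(1))qn^d/d!$, which is large enough.

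For (2), we construct a fractional matching. For each ordered pair of distinct retained blocks and each pair of their samples $\alpha,\beta$, place the mass
\[ \frac{\phi_1(\theta(\alpha),\theta(\bar\beta))}{(2/3-2\delta)\,\ell^2} \]
on the monomial $\alpha\bar\beta$. Each pair of blocks places a total mass of at least $1$ on its product set. By Hall's theorem, it suffices to show that no monomial $\nu$ receives mass greater than $1$.

A given monomial of a block is sampled $q\ell$ times on average. So the expected mass on $\nu$ is at most
\[ \frac{q^2}{2/3-2\delta}\sum_{\nu=\alpha\alpha'}\phi_1(\theta(\alpha),\theta(\alpha')), \]
where the sum is over ordered factorizations into monomials of degree $d$ that use no group twice. We claim that the sum is at most $(1+o(1))\binom{2d}d$, uniformly over all $\nu$ that can receive mass. If $\nu$ uses $j$ groups twice, the number of terms is at most
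\[ 2^j\binom{2d-2j}{d-j}\le\min\left(1,\tfrac32(\tfrac23)^j\right)\binom{2d}d. \]
Since $\phi_1$ is bounded, this proves the claim when $j$ exceeds a constant. Suppose that $j$ is bounded. The monomial $\nu$ has $(1+o(1))d$ factors of nonzero weight, and its weight $z$ is bounded. By the central limit theorem for sampling without replacement, the weight of $\alpha$ in a uniformly random factorization is asymptotically Gaussian with mean $z/2$ and variance $1/2$. This is the law of $\xi$ given $\xi+\eta=z$, so the claim follows from \eqref{eq:phi}.

The expected mass on $\nu$ is thus at most a constant less than $1$. Given the multidegree of $\nu$, the block $S$ determines $S'$. Hence different unordered pairs of blocks contribute independently. Each contributes $O(1/\ell)$, since $\alpha$ determines $\beta$. By Chernoff's inequality, the mass exceeds $1$ with probability at most $e^{-c\ell}$, where $c=c(\delta)>0$. There are at most $n^{2d}\le4^{d^2}$ monomials $\nu$, so (2) holds with probability $1-o(1)$.

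The proof of (3) is the same, with the mass $\phi_2(\theta(\alpha),\theta(\beta))/((1/3-2\delta)\ell^2)$ placed on $\alpha\beta$. Since the pairs are now unordered, the expected mass on a monomial is at most $(1/3-3\delta)/(1/3-2\delta)+o(1)$.
\end{proof}

\begin{proposition}\label{prop:lower}
With $k$ as in Lemma \ref{lem:design}, we have $\py_\bbQ(n,2d)\ge2k$.
\end{proposition}

\begin{proof}
Let $u_S$ and $v_S$ be generic linear combinations of $\Lambda_S$ and $\overline\Lambda_S$. We claim that the products $u_Sv_{S'}$ are linearly independent. It suffices to check this in each multidegree. The product $u_Sv_S$ is alone in its multidegree. In any other multidegree, each $u_S$ and each $v_{S'}$ occurs in at most one product, so we can specialize the products to the distinct representatives of Lemma \ref{lem:design}(2). This proves the claim. In the same way, the products $u_Su_{S'}$ over unordered pairs are linearly independent, and so are the products $v_Sv_{S'}$. The points $(a,\bar a)$ with $a\in\bbQ(\sqrt2)$ are dense in $\bbR^2$, so we may take $u_S$ over $\bbQ(\sqrt2)$ and $v_S=\bar u_S$.

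Choose $a\in\bbQ(\sqrt2)$ with $a,\bar a>0$ and $a/\bar a$ sufficiently small, and set
\[ f=a\sum_Su_S^2+\bar a\sum_S\bar u_S^2. \]
This expression gives a positive semidefinite Gram matrix that is rational in the original variables. Hence $f$ is a sum of squares over $\bbQ$.

Consider any real positive semidefinite Gram matrix of $f$. It is supported on half the Newton polytope of $f$ \cite{CLR}. The exponents in the sets $\Lambda_S$ and $\overline\Lambda_S$ are $0/1$ vectors, so their convex hull has no further lattice points, and only these monomials occur. Products of two monomials from the sets $\Lambda_S$, or of two from the sets $\overline\Lambda_S$, have weight in $\Theta+\Theta$. Mixed products have weight in the disjoint set $\Theta-\Theta$. Together with the multidegree and Lemma \ref{lem:design}(1), this shows that the principal submatrices on each $\Lambda_S$ and each $\overline\Lambda_S$ are determined by $f$. They have rank one, so the image of the Gram matrix lies in the span of the $u_S$ and $\bar u_S$.

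Write the Gram matrix in this basis. Its off-diagonal block is zero, because $f$ has no monomial with weight in $\Theta-\Theta$ and the products $u_S\bar u_{S'}$ are independent. Call the diagonal blocks $G_1$ and $G_2$. The diagonal entries of $G_1$ equal $a$, so all its entries have absolute value at most $a$. Since the products $\bar u_S\bar u_{S'}$ are independent, $G_2-\bar aI_k$ is a fixed linear function of $G_1-aI_k$. As $a/\bar a$ is small, $G_2$ is definite.

If the Gram matrix is rational in the original variables, then $G_1$ and $G_2$ are conjugate matrices over $\bbQ(\sqrt2)$. So $G_1$ is also nonsingular, and the rank is $2k$.
\end{proof}

\section{Proof of Theorems \ref{thm:forms} and \ref{thm:sdp}}\label{sec:proofs}

In this section, we turn the real boundary point of Section \ref{sec:kernel} into one defined over $K$, and we deduce the main theorems. The arithmetic input is the following.

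\begin{theorem}[\cite{Bir,Lee}]\label{thm:birch}
Let $Q_1,\dots,Q_k$ be rational quadratic forms. Suppose that the complex points where their gradients are linearly dependent form a set of codimension greater than $2k(k+1)$. Then every real common zero at which the gradients are independent is a limit of rational common zeros.
\end{theorem}

This is Birch's asymptotic formula for a small box around the real zero. The formula also requires a nonsingular zero over each $\bbQ_p$. To find one, restrict the forms to a rational subspace of dimension $2k(k+1)+1$ that meets the exceptional set only in $0$. By Leep's theorem, $k$ quadratic forms in that many variables have a nontrivial common zero over $\bbQ_p$.

\subsection{Anisotropic slices}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
Suppose that the theorem is false, and take the sequence from Proposition \ref{prop:rigid}. Let $S$ be a family as in Proposition \ref{prop:family}, and let $(H,v)$ be as in Proposition \ref{prop:generic}. Since $S$ is a family, $e$ and $\cA_S^-$ are defined over $K$. Choose $J_1,\dots,J_k\in\cA\cap\cA_S^-$ forming a basis of $\cA_S^-$ modulo $\cA_S^-\cap\cD_\bbR$. Define quadratic forms on $eV$ by
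\[ Q_a(y)=G(y,J_ay)=H(y,J_ay),\qquad a=1,\dots,k. \]
They vanish at $v$. We claim that $v$ is a limit of common zeros $y\in eV$.

If $\gamma=1/4$, then $k=0$ by Lemma \ref{lem:structure}, and the claim holds because $K$ is dense in $\bbR$. If $\gamma=1/8$, then $K=\bbQ$ and $k\le8$. The gradient of $Q_a$ at $y$ is $\Delta(J_a)y$. The gradients are independent at $v$ by Proposition \ref{prop:generic}(2). The set where they are dependent has codimension tending to infinity by Proposition \ref{prop:rigid}(3). So the claim follows from Theorem \ref{thm:birch}.

For every $y\in eV_\bbR$, the space $B_\bbR y$ is contained in the annihilator of $(1-e)V_\bbR+\cA_S^-y$. By Proposition \ref{prop:generic}(1), equality holds at $y=v$. The dimensions of $B_\bbR y$ and $\cA_S^-y$ are both lower semicontinuous, so equality holds near $v$ and $\dim B_\bbR y$ is constant there.

Let $y\in eV$ be a common zero of the $Q_a$ close to $v$. Skew elements $J$ of $\cD_\bbR$ satisfy $H(y,Jy)=0$ automatically, so $Hy$ lies in this annihilator. Hence $(H+A)y=0$ for some $A\in B_\bbR$. Since $Hy\to0$ as $y\to v$ and the linear system has constant rank, we can take $A\to0$. The affine space $\{H'\in G+B_\bbR\mid H'y=0\}$ is defined over $K$. It therefore contains an element $H'\in G+B$ close to $H$.

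The form $H'$ kills $\cD_\bbR y$, whose dimension is at least $\dim\cD_\bbR v=\dim\ker H$. Being close to $H$, it has at least $\rk H$ positive eigenvalues. So $H'$ is positive semidefinite and singular, which contradicts anisotropy.
\end{proof}

\subsection{Semidefinite programs}

\begin{proof}[Proof of Theorem \ref{thm:sdp}]
Take a positive semidefinite solution over $K$ of minimal rank $s$. Write it as $ZGZ^\top$ over $K$, where $Z$ has $s$ independent columns and $G$ is positive definite. Let $B$ consist of the symmetric matrices $A$ for which $ZAZ^\top$ solves the homogeneous equations. Then $\dim B\ge\binom{s+1}2-m$, and $(G,B)$ is anisotropic by minimality. Theorem \ref{thm:slices} gives $m\ge s^2/4-Cs$ in general, and $m\ge3s^2/8-Cs$ for $K=\bbQ$. These are the upper bounds.

For the lower bounds, take the largest $k$ for which Example \ref{ex:Q}, respectively Example \ref{ex:K}, uses at most $m$ equations. This gives $r_\bbQ(m)>\sqrt{8m/3}-3$ and $r_{\bbQ(\sqrt2)}(m)>2\sqrt m-3$.
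\end{proof}

\subsection{Sums of squares}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
A sum of squares over $\bbQ$ has a rational positive semidefinite Gram matrix, and hence one of rank at most $r_\bbQ(m)$. By Mordell's theorem \cite{Mor}, a positive semidefinite rational quadratic form of rank $s$ is a sum of $s+3$ squares of rational linear forms. So $\py_\bbQ(n,2d)\le r_\bbQ(m)+3$, and the upper bound follows from Theorem \ref{thm:sdp}. For every small $\delta>0$ and all large $d$ with $d^3\le n\le2^d$, Proposition \ref{prop:lower} gives
\[ \py_\bbQ(n,2d)\ge2\sqrt{(2/3-7\delta)m}. \]
Letting $\delta\to0$ proves the asymptotic formula.
\end{proof}

\begin{thebibliography}{CPSV17}

\bibitem[Bar95]{Bar} A. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. 13 (1995), 189--202.

\bibitem[Bir62]{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962), 245--263.

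\bibitem[BDS24]{BDS} G. Blekherman, A. Dunbar and R. Sinn, \emph{Pythagoras numbers for ternary forms}, arXiv:2410.17123.

\bibitem[B\v S99]{BS} M. Bre\v sar and P. \v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. 351 (1999), 1257--1275.

\bibitem[CLR95]{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \emph{Sums of squares of real polynomials}, Proc. Sympos. Pure Math. 58, Part 2 (1995), 103--126.

\bibitem[CPSV17]{CPSV} L. Chua, D. Plaumann, R. Sinn and C. Vinzant, \emph{Gram spectrahedra}, Contemp. Math. 697 (2017), 81--105.

\bibitem[FGR16]{FGR} H. Fawzi, J. Gouveia and R. Z. Robinson, \emph{Rational and real positive semidefinite rank can be different}, Oper. Res. Lett. 44 (2016), 59--60.

\bibitem[KP21]{KP} D. Kazhdan and A. Polishchuk, \emph{Almost invariant subspaces and operators}, arXiv:2107.08085.

\bibitem[Lee84]{Lee} D. B. Leep, \emph{Systems of quadratic forms}, J. Reine Angew. Math. 350 (1984), 109--116.

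\bibitem[Mor32]{Mor} L. J. Mordell, \emph{On the representation of a binary quadratic form as a sum of squares of linear forms}, Math. Z. 35 (1932), 1--15.

\bibitem[Pat98]{Pat} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. 23 (1998), 339--358.

\bibitem[Pou71]{Pou} Y. Pourchet, \emph{Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques}, Acta Arith. 19 (1971), 89--104.

\bibitem[Sch16]{Sch16} C. Scheiderer, \emph{Sums of squares of polynomials with rational coefficients}, J. Eur. Math. Soc. 18 (2016), 1495--1513.

\bibitem[Sch17]{Sch17} C. Scheiderer, \emph{Sum of squares length of real forms}, Math. Z. 286 (2017), 559--570.

\bibitem[Zhu+26]{Zhu} W. Zhu, S. Cui, J. Wei, K. Zou and P. Nie, \emph{Pythagoras numbers of ternary forms}, arXiv:2612.05189.

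\end{thebibliography}

\end{document}
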